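\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}
\newenvironment{tfae}{\begin{enumerate}[\upshape (i)]}{\end{enumerate}}
\numberwithin{equation}{section}

\newcommand{\defn}{\textbf}
\newcommand{\noproof}{\hfill\qed}
\newcommand{\To}{\Rightarrow}
\newcommand{\ua}{{\uparrow}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Lk}{\mathbf{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\HSLat}{\mathsf{HSLat}}
\newcommand{\Hoops}{\mathsf{Hoops}}
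\newcommand{\SH}{{\rm (SH)}}
\newcommand{\SSH}{{\rm (SSH)}}
\newcommand{\W}{{\rm (W)}}
\newcommand{\AC}{{\rm (AC)}}
\newcommand{\NH}{{\rm (NH)}}
\newcommand{\ToN}{{\rm (ToN)}}

\begin{document}

\title[Varieties of hoops]{Algebraic coherence and Smith is Huq conditions for hoops and Heyting semilattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every variety of hoops satisfies the strong \emph{Smith is Huq} condition (SSH). We then determine, by finite lists of forbidden members, which varieties of hoops are \emph{algebraically coherent}, which satisfy the condition (W), and which are \emph{action accessible}. In particular, basic hoops form an algebraically coherent category.

The result on (SSH) does not extend to all arithmetical categories: it fails for Heyting semilattices with a nucleus. Hence (SSH) is strictly stronger than (SH). We also show that (W) does not imply algebraic coherence, find generators for the Higgins commutators of Heyting semilattices, and prove that the normality conditions for Higgins commutators of different arities are independent. This answers the questions of García-Martínez, Gray, Hoefnagel, Van der Linden and Vienne.
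\end{abstract}

\subjclass[2020]{03G25, 06A12, 08B26, 18E13}
\keywords{Hoop, Heyting semilattice, semi-abelian category, algebraic coherence, Smith is Huq condition, action accessibility, Higgins commutator}

\maketitle

\section{Introduction}

A \defn{hoop} is a commutative monoid \((A,\cdot,1)\) with a binary operation \(\to\) such that
\[
x\to x=1,\qquad x(x\to y)=y(y\to x),\qquad xy\to z=x\to(y\to z).
\]
It is ordered by putting \(x\leq y\) when \(x\to y=1\). The idempotent hoops form the variety \(\HSLat\) of \defn{Heyting semilattices}. The totally ordered hoops, or \defn{chains}, generate the variety of \defn{basic hoops}~\cite{AFM}. The latter contains the \defn{Wajsberg hoops}, defined by \((x\to y)\to y=(y\to x)\to x\). Lapenta, Metere and Spada~\cite{LMS} showed that the variety \(\Hoops\) is semi-abelian, and its split extensions are studied in~\cite{MMP}.

García-Martínez, Gray, Hoefnagel, Van der Linden and Vienne proved in~\cite{HSL} that \(\HSLat\) satisfies the strong form \SSH{} of the \emph{Smith is Huq} condition \SH. This invalidated the example by which~\cite{MFVdL} had sought to separate the two conditions, and reopened the question whether they differ. They also proved that \(\HSLat\) fails the condition \W, algebraic coherence \AC, normality of unions and action accessibility. In the sequel~\cite{ELH} they obtained \AC{} and \W{} for the \emph{equationally linear} Heyting semilattices, that is, for the idempotent basic hoops. A related result of Cappelletti~\cite{Cap} says that lattice-ordered abelian groups are algebraically coherent without being action accessible.

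We decide these five conditions for every variety of hoops. Write \(\Lk_n\) for the Wajsberg chain with \(n+1\) elements, \(\two\) for \(\Lk_1\), and \(\Cc\) for the negative cone of \(\mathbb Z\). The symbol \(\oplus\) denotes the ordinal sum, recalled in Section~\ref{sec:irr}.

\begin{theorem}\label{main}
Let \(\V\) be a variety of hoops.
\begin{enumerate}
\item \(\V\) satisfies \SSH.
\item \(\V\) satisfies \W{} if and only if all its members are basic, if and only if it contains none of the six hoops \((P\times Q)\oplus R\) with \(P,Q,R\in\{\two,\Cc\}\).
\item \(\V\) is algebraically coherent if and only if it contains none of the four hoops \((P\times P)\oplus R\) with \(P,R\in\{\two,\Cc\}\).
\item \(\V\) is action accessible if and only if it satisfies normality of unions, if and only if it contains none of \(\Cc\), \(\two\oplus\two\oplus\two\) and \((\two\times\two)\oplus\two\).
\end{enumerate}
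\end{theorem}

Thus the theorem of~\cite{ELH} on algebraic coherence is sharp among varieties of Heyting semilattices, and remains true without idempotency. Some algebraically coherent varieties of hoops are not basic, and there is no largest one (Example~\ref{nonbasic}).

The proofs rest on Blok and Ferreirim's description of the subdirectly irreducible hoops~\cite{BF}. After the preliminary Sections~\ref{sec:prelim} and~\ref{sec:irr}, it gives parts (1) and (2) in Section~\ref{sec:ssh}. Parts (3) and (4), proved in Sections~\ref{sec:ac} and~\ref{sec:aa}, need in addition a reduction to subdirect products of two factors.

We then turn to the questions of~\cite[Section~10]{HSL}. In Section~\ref{sec:sep} we show that \SSH{} follows neither from \SH, nor from arithmeticity, transitivity of normality and strong protomodularity taken together. We also show there that \W{} does not imply \AC. Section~\ref{sec:comm} describes the commutators of \(\HSLat\): terms in three variables generate them, whereas the binary terms proposed in~\cite{HSL} do not. Section~\ref{sec:nh} compares the conditions \(\NH^n\), and Section~\ref{sec:open} lists two further problems.

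\section{Categorical preliminaries}\label{sec:prelim}

All categories are semi-abelian; see~\cite{BB} for the general theory and~\cite{HSL} for the terminology. We write \(X\vee Y\) for the join of two subobjects and \(\one\) for the trivial subobject. The symbol \(\cup\) always denotes a union of sets, and \(\gen{G}\) is the subalgebra generated by \(G\). We say that \(Z\) \defn{normalises} \(X\) if \(X\) is normal in \(X\vee Z\). This relation is preserved by direct images.

Joins of normal subobjects are normal, and the join of two disjoint normal subobjects is their product. If \(\varepsilon\) is an idempotent endomorphism of \(A\) with kernel \(N\), then \(A=N\vee\varepsilon A\), and
\begin{equation}\label{split}
(R\vee\varepsilon A)\cap N=R\qquad\text{whenever \(R\subseteq N\) is normal in \(A\).}
\end{equation}
Indeed, the kernel \(N/R\) of the split epimorphism \(A/R\to\varepsilon A\) is disjoint from the image of its section.

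\subsection*{The conditions}
The condition \SSH{} asks that the kernel functors on categories of points reflect Huq-commuting pairs. We use the following forms of \SSH{} and \W{} in terms of Higgins commutators; see \cite[Theorem~4.12 and Proposition~5.1]{MFVdL} and \cite[Section~7]{HSL}.
\begin{quote}
\W: for subobjects \(X,Y,Z\subseteq A\), if \([X,Y]=\one\) then \([X,Y,Z]=\one\).

\SSH: the same implication holds whenever \(Z\) normalises \(X\) and \(Y\).
\end{quote}
In an arithmetical category these commutators are known.

\begin{theorem}[{\cite[Theorems~3.7 and~3.11]{HSL}}]\label{arith}
In an arithmetical semi-abelian category, \([X_1,\dots,X_n]\) is the intersection of the normal closures of the \(X_i\) in \(X_1\vee\dots\vee X_n\).\noproof
\end{theorem}

A semi-abelian category is \defn{algebraically coherent}~\cite{acc} when its kernel functors preserve binary joins.

\begin{lemma}\label{ACcrit}
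A semi-abelian variety is algebraically coherent if and only if every subalgebra \(Z\) which normalises two subalgebras \(X\) and \(Y\) also normalises \(X\vee Y\).
\end{lemma}
\begin{proof}
Let \(X,Y,Z\subseteq A\) be as stated, and view \(A\times Z\) as a point over \(Z\) with the diagonal section. Then
\begin{equation}\label{PX}
P_X=\{(a,z)\in(X\vee Z)\times Z\mid a\equiv z \bmod X\}
\end{equation}
is a subpoint with kernel \(X\times\one\); define \(P_Y\) likewise. Under \AC, the kernel of \(P_X\vee P_Y\) is \((X\vee Y)\times\one\). Projecting to \(A\), we see that \(X\vee Y\) is normal in \(X\vee Y\vee Z\).

Conversely, let \(X\) and \(Y\) be the kernels of two subpoints of a point over \(Z\). Then \(Z\) normalises both, and the join of the subpoints is \(X\vee Y\vee Z\). If \(X\vee Y\) is normal in this join, then it is its kernel, by~\eqref{split}.
\end{proof}

\subsection*{Filters}
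The normal subobjects of a hoop are its \defn{filters}, the up-closed submonoids. The normal closure of a subhoop \(X\) is its up-closure \(\ua X\). The variety \(\Hoops\) is arithmetical~\cite{BF,HSL}, so it has a majority term~\cite{Pixley} and its lattices of filters are distributive. By~\cite{LMS} it has terms \(\alpha_1\), \(\alpha_2\), \(\Theta\) with
\begin{equation}\label{proto}
\alpha_i(x,x)=1,\qquad \Theta(\alpha_1(x,y),\alpha_2(x,y),y)=x.
\end{equation}
If subhoops \(X\) and \(Y\) commute, then applying the cooperator to \((x,1)\to(1,y)=(1,y)\) gives \(x\to y=y\), and likewise \(y\to x=x\). Hence
\begin{equation}\label{incomp}
[X,Y]=\one,\quad 1\neq x\in X,\quad 1\neq y\in Y\quad\To\quad\text{\(x\) and \(y\) are incomparable.}
\end{equation}
We also use Jónsson's lemma~\cite{Jonsson}: in a congruence distributive variety generated by an algebra \(A\), each subdirectly irreducible member is a quotient of a subalgebra of an ultrapower of \(A\).

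\section{Irreducible hoops}\label{sec:irr}

\subsection*{Ordinal sums}
Let \(F\) and \(S\) be hoops with \(F\cap S=\one\). The \defn{ordinal sum} \(F\oplus S\) is the hoop on \(F\cup S\) which has \(F\) and \(S\) as subhoops, and in which
\[
fs=f,\qquad s\to f=f,\qquad f\to s=1\qquad(1\neq f\in F,\ s\in S).
\]
We call \(A=F\oplus S\) a \defn{top decomposition} if \(S\) is a non-trivial Wajsberg chain.

\begin{theorem}[{\cite[Theorem~2.9]{BF}}]\label{BFthm}
Every subdirectly irreducible hoop has a top decomposition.\noproof
\end{theorem}

Call a non-trivial hoop \defn{irreducible} if any two non-trivial filters have non-trivial intersection. The following facts about a top decomposition \(A=F\oplus S\) will be used without comment.
\begin{itemize}
\item The union of a subhoop of \(F\) and a subhoop of \(S\) is a subhoop. Hence \(\gen G\cap S=\gen{G\cap S}\) for all \(G\subseteq A\), and every generating set meets \(S\setminus\one\).
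\item Each element of \(S\) is comparable with all elements of \(A\). Every non-trivial filter meets \(S\setminus\one\), so \(A\) is irreducible.
\item A subhoop \(T\) which meets \(S\setminus\one\) has the top decomposition \((T\cap F)\oplus(T\cap S)\).
\item The top decomposition is unique. For if \(A=F_1\oplus S_1\) is another one and \(a\in S_1\setminus S\), then any \(s\in S\setminus\one\) lies above \(a\), hence in \(S_1\). But \((s\to a)\to a=1\) and \((a\to s)\to s=s\), against the Wajsberg identity.
\end{itemize}

\begin{lemma}\label{fsi}
Every finitely generated irreducible hoop has a top decomposition.
\end{lemma}
\begin{proof}
Let \(A_i=F_i\oplus S_i\) be the subdirectly irreducible quotients of such a hoop \(A\). For \(a\neq1\), let \(U_a\) be the non-empty set of indices \(i\) for which the image of \(a\) in \(A_i\) is not \(1\). Given \(a,b\neq 1\), the filters they generate share some \(c\neq1\), and then \(U_c\subseteq U_a\cap U_b\). So an ultrafilter \(\mathcal U\) contains all the \(U_a\), and \(A\) embeds into \((\prod F_i/\mathcal U)\oplus(\prod S_i/\mathcal U)\). One of the finitely many generators of \(A\) is sent into \(S_i\setminus\one\) for \(\mathcal U\)-almost all \(i\). Thus \(A\) meets the upper summand non-trivially.
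\end{proof}

In particular, an irreducible hoop \(\gen a\) is a Wajsberg chain, and in an irreducible hoop \(\gen{a,b}\) the elements \(a\) and \(b\) are comparable.

\begin{lemma}\label{nonchain}
A hoop which is not a chain contains a product of two non-trivial hoops.
\end{lemma}
\begin{proof}
Let \(a\) and \(b\) be incomparable. The filters of \(\gen{a,b}\) generated by \(a\to b\) and by \(b\to a\) are non-trivial. One of them vanishes in each subdirectly irreducible quotient of \(\gen{a,b}\), so they are disjoint.
\end{proof}

\subsection*{Wajsberg chains}
We recall their representation by ordered groups~\cite{BF,AFM,CDM}. A non-trivial Wajsberg chain \(S\) is a generating subset of a totally ordered abelian group \(G(S)\), with unit \(0\) and \(a\to b=\min(0,b-a)\). There are two cases. Either \(S\) is the negative cone of \(G(S)\) and the product is \(a+b\); or \(S=[u,0]\), where \(-u\) is a strong unit, and the product is \(\max(u,a+b)\). In the second case \(u\) is the only non-trivial idempotent. An element of \(G(S)\) is \defn{infinitesimal} if all its integer multiples exceed \(u\); in the first case all elements count as infinitesimal.

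A subhoop \(T\subseteq S\) either contains \(u\), or consists of infinitesimals and is the negative cone of \(G(T)\). In both cases \(G(T)\) is the subgroup generated by \(T\), and \(T=G(T)\cap S\). Every embedding of Wajsberg chains extends to an embedding of the ordered groups.

Fix a non-principal ultrafilter on \(\mathbb N\), and write \(H^*\) for the resulting ultrapower of a hoop \(H\). We say that \(H\) \defn{has type} \(P\in\{\two,\Cc\}\) if \(P\) embeds into \(H^*\). A hoop may have both types. Note that \(\two\) and \(\Cc\) are simple.

\begin{lemma}\label{types}
Let \(a\neq1\) be an element of a hoop.
\begin{enumerate}
\item If some positive power of \(a\) is idempotent, then \(\gen a\) has type \(\two\).
\item Otherwise \(\gen a\) has type \(\Cc\); if moreover \(\gen a\) is a chain, then \(\gen a\cong\Cc\).
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim is clear. In the second case, \(c_n=a^n\to a^{n+1}\) differs from \(1\) for every \(n\). We claim that
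\[
c_n^i\to c_n^j=c_n^{\max(0,j-i)}\qquad(0\leq i,j\leq n+1).
\]
These are identities in one variable, so it suffices to check them in Wajsberg chains. They are clear in a negative cone. In \([u,0]\), either \(c_n=0\), or \(a\leq c_n\) and \(na+c_n\geq u\). In both cases \((n+1)c_n\geq u\), so no truncation occurs and the claim follows. The class of \((c_n)_n\) therefore generates a non-trivial quotient of \(\Cc\), hence a copy of \(\Cc\), in \(\gen a^*\). Finally, if \(\gen a\) is a chain, then it is a Wajsberg chain generated by an infinitesimal, so it is isomorphic to \(\Cc\).
\end{proof}

Thus every non-trivial hoop has a type. Ultrapowers commute with finite products and ordinal sums, so for every variety \(\V\) we obtain
\begin{equation}\label{typeeq}
(H\times K)\oplus S\in\V,\quad\text{\(H,K,S\) of types \(P,Q,R\)}\quad\To\quad(P\times Q)\oplus R\in\V.
\end{equation}

\section{The conditions (SSH) and (W)}\label{sec:ssh}

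For hoops it is enough that each further generating subhoop normalises \emph{one} of the two commuting subhoops.

\begin{theorem}\label{SSHthm}
Let a hoop \(A\) be generated by commuting subhoops \(X\), \(Y\) and a family of subhoops \(Z_i\), each of which normalises \(X\) or \(Y\). Then \(\ua X\cap\ua Y=\one\). In particular, every variety of hoops satisfies \SSH.
\end{theorem}
\begin{proof}
It suffices to show that \(X\) or \(Y\) vanishes in each subdirectly irreducible quotient. The hypotheses pass to quotients, so suppose that \(A\) has a top decomposition \(F\oplus S\) and that \(X,Y\neq\one\). By~\eqref{incomp}, neither \(X\) nor \(Y\) meets \(S\setminus\one\). Hence some \(Z_i\) contains an element \(s\in S\setminus\one\). Say that \(Z_i\) normalises \(X\). Any \(x\in X\setminus\one\) lies in \(F\), so \(x\leq s\). Since \(X\) is a filter of \(X\vee Z_i\), we get \(s\in X\), a contradiction. The last claim follows from Theorem~\ref{arith}.
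\end{proof}

The next criterion is a form of the characterisation of \W{} in~\cite[Section~3]{ELH}.

\begin{lemma}\label{Wcrit}
An arithmetical semi-abelian variety satisfies \W{} if and only if no subdirectly irreducible member has two non-trivial commuting subalgebras.
\end{lemma}
\begin{proof}
It is enough to test \W{} for \(Z=A\). By Theorem~\ref{arith}, it then says that commuting subalgebras have disjoint normal closures. In a subdirectly irreducible algebra this forces one of them to be trivial. Conversely, if one of them vanishes in each subdirectly irreducible quotient, then their normal closures are disjoint.
\end{proof}

\begin{theorem}\label{Wthm}
For a variety of hoops \(\V\), the following are equivalent:
\begin{tfae}
\item \(\V\) satisfies \W;
\item \(\V\) contains no hoop \((P\times Q)\oplus R\) with \(P,Q,R\in\{\two,\Cc\}\);
\item all members of \(\V\) are basic.
\end{tfae}
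\end{theorem}
\begin{proof}
(i) \(\To\) (ii): The hoop \((P\times Q)\oplus R\) is subdirectly irreducible, and \(P\) and \(Q\) commute in it.

(ii) \(\To\) (iii): Let \(F\oplus S\in\V\) be subdirectly irreducible. By Lemma~\ref{nonchain} and~\eqref{typeeq}, \(F\) is a chain, hence so is \(F\oplus S\).

(iii) \(\To\) (i): Subdirectly irreducible basic hoops are chains~\cite{AFM}. Now apply~\eqref{incomp} and Lemma~\ref{Wcrit}.
\end{proof}

\section{Algebraic coherence}\label{sec:ac}

\begin{theorem}\label{ACthm}
A variety of hoops is algebraically coherent if and only if it contains no hoop \((P\times P)\oplus R\) with \(P,R\in\{\two,\Cc\}\).
\end{theorem}

The condition is necessary by the following variant of the example in~\cite[Section~8]{HSL}.

\begin{example}\label{notAC}
Let \(P\) and \(R\) be non-trivial hoops and \(E=(P\times P)\oplus R\). In \(E\times E\) consider the subhoops
\begin{gather*}
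X=\{(r,r)\mid r\in R\},\qquad Y=\{((p,1),(p,1))\mid p\in P\},\\
B=\{((p,p),(p,1))\mid p\in P\}.
\end{gather*}
Then \(X\) is a filter of \(X\vee B=B\oplus X\). Also \(Y\) is a filter of the subhoop \(\{((p,q),(p,1))\mid p,q\in P\}\), which contains \(B\). So \(B\) normalises \(X\) and \(Y\). For \(p,r\neq1\), the join \(X\vee Y\vee B\) contains
\[
((p,1),(p,1))\to((p,p),(p,1))=((1,p),1)\quad\text{and}\quad((1,p),1)\to(r,r)=(1,r).
\]
Now \((1,r)\geq(r,r)\), while \(X\vee Y\) lies in the diagonal. Hence \(B\) does not normalise \(X\vee Y\), and by Lemma~\ref{ACcrit} no variety containing \(E\) is algebraically coherent.
\end{example}

\subsection*{Reduction to two factors}
Whether a subhoop is a filter cannot be tested in one irreducible quotient at a time. Two quotients suffice, by a majority argument in the style of Baker and Pixley~\cite{BP}.

Let \(A'=F'\oplus S'\) and \(A''=F''\oplus S''\) be top decompositions. For a subhoop \(T\subseteq A'\times A''\), write \(T'\) and \(T''\) for its projections. Call \(T\) a \defn{graph} if both projections are injective on it, and \defn{aligned} if it lies in \((F'\times F'')\cup(S'\times S'')\). By uniqueness of top decompositions, a graph \(T\) with \(T'\cap S'\neq\one\neq T''\cap S''\) is aligned.

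\begin{lemma}\label{reduction}
Let \(D\) be a subhoop of a finitely generated hoop \(A\). Suppose that \(D\) is not a filter, and that
\begin{itemize}
\item[\((*)\)] for each irreducible quotient \(A'=F'\oplus S'\) of \(A\) in which the image \(D'\) of \(D\) is non-trivial, \(D'\cap S'\) is a non-trivial filter of \(S'\).
\end{itemize}
Then \(A\) has a quotient which is a subdirect product of two irreducible hoops and is not a graph, while the image of \(D\) in it is a non-trivial aligned graph.
\end{lemma}
\begin{proof}
Choose \(a\in\ua D\setminus D\). By Zorn's lemma there is a maximal filter modulo which \(a\) is congruent to no element of \(D\). Divide by this filter. Now, modulo any non-trivial filter \(N\), the element \(a\) is congruent to some \(d\in D\). The elements \(\alpha_i(a,d)\) lie in \(N\cap\ua D\), and by~\eqref{proto} they are not both in \(D\). Thus
\begin{equation}\label{crit}
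\text{every non-trivial filter of \(A\) meets \(\ua D\setminus D\).}
\end{equation}
In particular \(D\neq\one\), and \(D\) contains no non-trivial filter of \(A\). By \((*)\), the hoop \(A\) is not irreducible.

Choose a maximal pair \((N',N'')\) of disjoint non-trivial filters. We claim that \(A'=A/N'\) is irreducible. Otherwise \(N'=M_1\cap M_2\) for filters \(M_i\supsetneq N'\). The filters \(M_1\cap N''\), \(M_2\cap N''\) and \(M_1\cap M_2\) are non-trivial, so modulo these \(a\) is congruent to elements \(d_1\), \(d_2\) and \(d_3\) of \(D\), respectively. The majority term applied to \((d_1,d_2,d_3)\) gives an element of \(D\) congruent to \(a\) modulo each of \(M_1\), \(M_2\) and \(N''\). This element equals \(a\), a contradiction. Likewise \(A''=A/N''\) is irreducible. So \(A\) is a subdirect product of \(A'\) and \(A''\), and it is not a graph.

Applying~\eqref{crit} to \(N''\) and \(N'\) shows that \(D'\) and \(D''\) are non-trivial. The set \(L=\{d\mid(d,1)\in D\}\) is a filter of \(D'\). If it were non-trivial, then by \((*)\) the set \(L\cap S'\) would be a non-trivial filter of \(A'\). Then \((L\cap S')\times\one\) would be a non-trivial filter of \(A\) inside \(D\). Hence \(L=\one\), and by symmetry \(D\) is a graph. It is aligned by \((*)\).
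\end{proof}

\begin{lemma}\label{spread}
Let \(X\) be a filter of a subhoop \(E\subseteq A'\times A''\). If \(X\) is an aligned graph and \(X'\cap S'\neq\one\), then \(E\) is an aligned graph.
\end{lemma}
\begin{proof}
We also have \(X''\cap S''\neq\one\), so \(E'\) and \(E''\) are irreducible. Both \(X'\) and \(L=\{l\mid(l,1)\in E\}\) are filters of \(E'\). If \(l\in L\cap X'\), then \((l,1)\) lies above an element of \(X\), hence in \(X\), and so \(l=1\). Therefore \(L=\one\). By symmetry \(E\) is a graph, and it is aligned since both its projections meet the upper summands non-trivially.
\end{proof}

The upper summands are handled by a computation in ordered groups; compare the treatment of lattice-ordered abelian groups in~\cite{Cap}.

\begin{lemma}\label{glue}
Let \(S=U\vee V\) be a Wajsberg chain, and let \(T\subseteq U\cap V\) be a filter of \(V\) with \(U\subseteq\ua T\).
\begin{enumerate}
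\item \(U\) is a filter of \(S\).
\item If embeddings of \(U\) and \(V\) into a Wajsberg chain \(S''\) agree on \(T\), then they extend to an embedding of \(S\).
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume \(S\neq\one\). If \(S\) has a least element \(u\), then \(u\in U\cup V\), since the infinitesimals form a subhoop. In either case \((G(U)+G(V))\cap S\) is a subhoop, so \(G(S)=G(U)+G(V)\). Moreover \(G(T)\) is convex in \(G(V)\): either \(u\in T\) and \(T=V\), or \(T\) is the negative cone of \(G(T)\) and is up-closed in \(V=G(V)\cap S\).

Let \(H\) be the convex hull of \(G(T)\) in \(G(S)\). Then \(G(U)\subseteq H\) and \(H\cap G(V)=G(T)\). The modular law gives \(H=G(U)+(H\cap G(V))=G(U)\), which proves (1).

Since \(G(U)\cap G(V)=G(T)\), the two embeddings induce a group homomorphism \(h\colon G(S)\to G(S'')\). Let \(g+v>0\) with \(g\in G(U)\) and \(v\in G(V)\). If \(v\in G(T)\), then \(g+v\in G(U)\) and \(h(g+v)>0\). Otherwise \(v\) exceeds all of \(H\). Choosing \(t\in G(T)\) with \(-g\leq t\), we find \(h(-g)\leq h(t)<h(v)\). So \(h\) is an embedding of ordered groups. If \(S\) has a least element, \(h\) sends it to a non-trivial idempotent, which is the least element of \(S''\). If not, the image of \(h\) consists of infinitesimals. In both cases \(h\) restricts to an embedding of hoops.
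\end{proof}

\begin{proof}[Proof of Theorem~\ref{ACthm}]
Necessity is Example~\ref{notAC}. Let \(\V\) contain none of the four hoops, and let \(A=X\vee Y\vee B\) in \(\V\), where \(B\) normalises \(X\) and \(Y\). By Lemma~\ref{ACcrit} we must show that \(D=X\vee Y\) is a filter of \(A\).

Given \(a\geq d\in D\), choose a finite set \(G\subseteq X\cup Y\cup B\) with \(a\in\gen G\) and \(d\in\gen{G\cap(X\cup Y)}\). The hypotheses persist when \(X\), \(Y\) and \(B\) are intersected with \(\gen G\). So we may assume that \(A=\gen G\), and we use induction on \(|G|\). The case \(G=\emptyset\) is trivial. Suppose that \(D\) is not a filter.

\subsubsection*{Condition \((*)\) holds}
Let \(A'=F'\oplus S'\) be an irreducible quotient with \(D'\neq\one\). Let \(X_1\), \(Y_1\), \(B_1\) be the intersections of the images \(X'\), \(Y'\), \(B'\) with \(S'\). Then
\[
S'=X_1\vee Y_1\vee B_1,\qquad D'\cap S'=X_1\vee Y_1.
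\]
If \(X_1=Y_1=\one\), then \(B_1=S'\). A non-trivial one among \(X'\) and \(Y'\) is normalised by \(B'\), so it then contains \(S'\), which is absurd. As \(S'\) is a chain, we may exchange \(X\) and \(Y\) so that \(Y_1\subseteq\ua X_1\); then \(X_1\neq\one\). Lemma~\ref{glue} applies to
\begin{equation}\label{TUV}
T=X_1,\qquad U=X_1\vee Y_1,\qquad V=X_1\vee B_1,
\end{equation}
and its first part gives \((*)\).

By Lemma~\ref{reduction} we may now assume that \(A\subseteq A'\times A''\) is not a graph, while \(D\) is a non-trivial aligned graph. Keep the notation above for this \(A'\). By Lemma~\ref{spread}, \(X\vee B\) is an aligned graph as well. Hence \(G\subseteq E_F\cup E_S\), where
\[
E_F=\gen{G\cap(F'\times F'')},\qquad E_S=\gen{G\cap(S'\times S'')}.
\]

\subsubsection*{\(E_S\) is a graph}
The intersections of \(D\) and of \(X\vee B\) with \(S'\times S''\) are the graphs of embeddings of the hoops \(U\) and \(V\) of~\eqref{TUV} into \(S''\). These embeddings agree on \(T\). By Lemma~\ref{glue} they extend to an embedding \(S'\to S''\), whose graph contains \(E_S\).

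\subsubsection*{\(E_F\) is a graph}
Some element of \(G\) has its first coordinate in \(S'\setminus\one\). So the induction hypothesis applies to \(E_F\), and \(D_0=(X\cap E_F)\vee(Y\cap E_F)\) is a filter of \(E_F\). Let \(L\) be the kernel of the second projection on \(E_F\). Since \(D\) and \(B\) are graphs, \(L\cap D_0=\one=L\cap B\). In particular, the filter \(L\vee D_0\) of \(E_F\) may be identified with \(L\times D_0\).

Suppose that \(1\neq l\in L\). As \(E_F=D_0\vee(B\cap E_F)\), some \(b\in B\cap E_F\) is congruent to \(l\) modulo \(D_0\). Then \(b\in L\vee D_0\), and \(b\) corresponds to a pair \((l,d)\in L\times D_0\). Since \(L\cap B=\one\), the projection \(\gen b\to\gen d\) is an isomorphism. We obtain a surjective morphism
\[
\gen d\longrightarrow\gen l,\qquad d\mapsto l.
\]
The projection \(E_F\to F'\) is injective on \(L\) and on \(D_0\). By distributivity of the lattice of filters, it is injective on \(L\vee D_0\). Therefore
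\[
(\gen l\times\gen d)\oplus S'\in\V.
\]

If \(d\) has an idempotent power, then so has \(l\), and both factors have type \(\two\). If \(d\) has none and \(\gen d\) is a chain, then \(\gen d\cong\Cc\) by Lemma~\ref{types}, and \(\gen l\cong\Cc\) because \(\Cc\) is simple. If \(\gen d\) is not a chain, then by Lemma~\ref{nonchain} the hoop \(\gen l\times\gen d\) contains a product of three non-trivial hoops, two of which share a type. In every case~\eqref{typeeq} puts one of the four forbidden hoops in \(\V\). Hence \(L=\one\), and by symmetry \(E_F\) is a graph.

\subsubsection*{Conclusion}
Both coordinates of a non-trivial element of \(E_F\) are non-trivial. It follows that \(E_F\cup E_S\) is a subhoop, namely \(E_F\oplus E_S\), and that it is a graph. It contains \(G\), so it equals \(A\). This is a contradiction.
\end{proof}

\begin{corollary}
Every variety of basic hoops is algebraically coherent. For a variety of Heyting semilattices, \AC, \W{} and equational linearity are equivalent.
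\end{corollary}
\begin{proof}
Compare Theorems~\ref{Wthm} and~\ref{ACthm}. The only idempotent hoop in either list is \((\two\times\two)\oplus\two\).
\end{proof}

\begin{example}\label{nonbasic}
For \(n\geq1\), the variety \(\V_n\) generated by \((\Lk_n\times\Cc)\oplus\two\) fails \W. We claim that it is algebraically coherent.

Suppose that it contains one of the four hoops \(E=(P\times P)\oplus R\). By Jónsson's lemma, \(E\) is a quotient of a subhoop \(T\) of \((\Lk_n\times K)\oplus\two\), where \(K\) is an ultrapower of \(\Cc\). Every proper quotient of \(T\) is a quotient of a subhoop of \(\Lk_n\times K\), hence basic. So \(E\cong T\). For \(p\neq1\), the elements \(a=(p,1)\) and \(b=(1,p)\) of \(E\) are incomparable, so they lie in \(\Lk_n\times K\). By~\eqref{incomp}, in each of the two factors one of them is \(1\). Thus one lies in \(\Lk_n\times\one\) and the other in \(\one\times K\), so exactly one has an idempotent power. This contradicts \(\gen a\cong\gen b\).

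A non-principal ultraproduct of the \(\Lk_n\) contains \(\Cc\). Hence any variety containing all the \(\V_n\) contains \((\Cc\times\Cc)\oplus\two\), and there is no largest algebraically coherent variety of hoops.
\end{example}

\section{Normality of unions and action accessibility}\label{sec:aa}

\defn{Normality of unions}~\cite{BJK} asks that a subobject which is normal in \(B_1\) and in \(B_2\) be normal in \(B_1\vee B_2\). A category is \defn{action accessible}~\cite{BJ} if, in each category of split extensions with a fixed kernel, every object has a morphism to a subterminal one.

\begin{theorem}
For a variety of hoops \(\V\), the following are equivalent:
\begin{tfae}
\item \(\V\) satisfies normality of unions;
\item \(\V\) has normalisers;
\item \(\V\) is action accessible;
\item \(\V\) contains none of \(\Cc\), \(\two\oplus\two\oplus\two\) and \((\two\times\two)\oplus\two\);
\item for some \(n\), \(\V\) lies in the variety generated by \(\Lk_n\oplus\Lk_n\).
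\end{tfae}
\end{theorem}
\begin{proof}
(i) \(\To\) (ii): The subhoops in which a given subhoop is a filter form a directed family. Its union is the normaliser.

(ii) \(\To\) (iii): This holds in every semi-abelian category, by~\cite[Theorem~3.1]{Gray}.

(iii) \(\To\) (iv): Consider a split extension with irreducible middle object and non-trivial kernel. Any morphism out of it which fixes the kernel is injective. So under (iii) this split extension is itself subterminal.

For \(F=\two\oplus\two\) or \(F=\two\times\two\), two different embeddings \(\two\to F\) induce two different morphisms of split extensions \(\two\oplus\two\to F\oplus\two\), where the kernel is the upper summand. Hence \(F\oplus\two\notin\V\). If \(\Cc\in\V\), then \(\V\) contains the negative cone of the lexicographic product \(\mathbb Z\times\mathbb Z\), which embeds into \(\Cc^*\). The first projection, with section \(k\mapsto(k,0)\), makes this chain a split extension. It is not subterminal, since the endomorphism \((k,l)\mapsto(2k,l)\) fixes the kernel. (Compare~\cite{Cap} for lattice-ordered groups.)

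Now assume (iv), and let \(F\oplus S\) be a top decomposition in \(\V\). By Lemma~\ref{types}, every element has an idempotent power. Suppose that \(F\) has distinct non-trivial idempotents \(e\) and \(f\). In a subdirectly irreducible quotient of \(\gen{e,f}\), one of them is the least element of the upper summand, so the images of \(e\), \(f\) and \(1\) already form a subhoop. Hence \(\gen{e,f}\) is idempotent. It contains \(\two\oplus\two\) if it is a chain, and \(\two\times\two\) otherwise, by Lemma~\ref{nonchain}. Both contradict (iv).

So in each of \(F\) and \(S\), all non-trivial elements have the same idempotent power. Each is therefore trivial or simple, and by Theorem~\ref{BFthm} it is a Wajsberg chain without non-zero infinitesimals. By Hölder's theorem, \(F\) and \(S\) embed into the real interval \(I=[-1,0]\). Moreover, a subhoop of \(I\) has only one embedding into \(I\), because an order embedding between subgroups of \(\mathbb R\) which fixes \(-1\) is an inclusion.

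(iv) \(\To\) (i): Let \(X\) be a filter of \(B_1\) and of \(B_2\), but not of \(A=B_1\vee B_2\). As in the proof of Theorem~\ref{ACthm}, we may assume that \(A\) is finitely generated. Take an irreducible quotient \(F'\oplus S'\) with \(X'\neq\one\). If \(B_i'\cap S'\neq\one\), then \(X'\) meets \(S'\setminus\one\). It then contains the least element of \(S'\), hence all of \(B_i'\cap S'\). Since these two intersections generate \(S'\), we get \(S'\subseteq X'\). So \((*)\) holds for \(D=X\).

By Lemmas~\ref{reduction} and~\ref{spread} we may assume that \(A\subseteq A'\times A''\) is not a graph, while \(B_1\) and \(B_2\) are aligned graphs. Embed \(A'\) and \(A''\) into \(I\oplus I\), summand by summand. By uniqueness of embeddings into \(I\), both \(B_i\) lie in the diagonal. Then so does \(A\), a contradiction.

(iv) \(\To\) (v): Some identity \(x^k=x^{k+1}\) holds in \(\V\), since the generator of the free algebra of rank one has an idempotent power. A non-trivial subhoop of \(I\) satisfying it is some \(\Lk_j\) with \(j\leq k\). Thus all subdirectly irreducible members of \(\V\) embed into \(\Lk_{k!}\oplus\Lk_{k!}\).

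(v) \(\To\) (iv): By Jónsson's lemma, the subdirectly irreducible members of \(\V\) are finite chains with at most two non-trivial idempotents.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Separating the conditions}\label{sec:sep}

Theorem~\ref{SSHthm} depends on the fact that the lower summand of a top decomposition is a subalgebra. One further operation can destroy this, even if it leaves the normal subobjects unchanged.

A \defn{nuclear Heyting semilattice} is a Heyting semilattice with a unary operation \(j\) such that
\[
x\leq jx,\qquad jjx=jx,\qquad j(x\wedge y)=jx\wedge jy.
\]
These algebras are studied in~\cite{NIS} under the name \emph{nuclear implicative semilattices}. Recall that \ToN{} asks that normal monomorphisms be closed under composition, and \NH{} that the commutator of two normal subobjects be normal.

\begin{theorem}\label{nuclear}
The variety of nuclear Heyting semilattices is semi-abelian, arithmetical and strongly protomodular. It satisfies \ToN, \SH{} and \NH, but not \SSH.
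\end{theorem}
\begin{proof}
Since \(j1=1\), the variety is pointed. It inherits from \(\HSLat\) the terms which make it semi-abelian and arithmetical. From \((x\to y)\wedge jx\leq j((x\to y)\wedge x)\leq jy\) we get \(x\to y\leq jx\to jy\). So the congruence of any filter is compatible with \(j\), and the normal subobjects are the filters. This gives \ToN, which implies strong protomodularity, \SH{} and \NH{} by~\cite[Theorem~5.10]{HSL}.

Let \(\mathbf 3=\{0<h<1\}\) and \(\two=\{0<1\}\), and let \(q\colon\mathbf 3\to\two\) be the morphism with kernel \(\{h,1\}\). Put
\[
F=\mathbf 3\times\mathbf 3\times\two,\qquad A=F\oplus\{s<1\},\qquad c=(h,h,1).
\]
The Heyting semilattice \(A\) is a distributive lattice with \(19\) elements, so \(ja=\sup_A\{a,c\}\) makes it nuclear. We have \(j(1,1,0)=s\). For every other \(a\in F\), the element \(ja\) is the coordinatewise maximum of \(a\) and \(c\). Since \(q(\max(a,h))=1\), the following sets, in which \(a\) and \(b\) range over \(\mathbf 3\), are subalgebras:
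\begin{align*}
X&=\{(a,1,1)\}, & Y&=\{(1,b,1)\}, & Z&=\{(a,a,q(a))\},\\
A_{XY}&=\{(a,b,1)\}, & A_{XZ}&=\{(a,b,q(b))\}, & A_{YZ}&=\{(a,b,q(a))\}.
\end{align*}
Indeed, none of them contains \((1,1,0)\).

The algebra \(A_{XY}\) is the product of \(X\) and \(Y\), so these commute. The algebra \(A_{XZ}\) contains \(Z\) and has \(X\) as a filter, so \(Z\) normalises \(X\). Using \(A_{YZ}\), we see that \(Z\) normalises \(Y\). However, \(X\vee Y\vee Z\) contains
\[
j\bigl((0,0,1)\to(0,0,0)\bigr)=j(1,1,0)=s.
\]
This element lies above non-trivial elements of each of \(X\), \(Y\) and \(Z\). By Theorem~\ref{arith} it belongs to \([X,Y,Z]\), so \SSH{} fails.

One can also see this directly. The points \(P_X\) and \(P_Y\) of~\eqref{PX} have commuting kernels. A cooperator for them would induce a surjection \(P_X\times_ZP_Y\to X\vee Y\vee Z\) which sends the kernel of the projection to \(P_Y\) onto \(X\). Then \(X\) would be a filter of \(X\vee Y\vee Z\), although \(s\notin X\).
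\end{proof}

This answers Questions~10.1 and~10.2 of~\cite{HSL}. The variety is a Moore category in the sense of~\cite{Rodelo}, so it also answers the first part of Question~10.3. The second part asks whether \W{} implies \AC. By Theorem~\ref{main} it does for varieties of hoops, but not in general.

\begin{proposition}
There is an arithmetical semi-abelian variety, generated by an algebra with five elements, which satisfies \W{} and is not algebraically coherent.
\end{proposition}
\begin{proof}
Equip the Heyting semilattice \(A=\{b<x<y<s<1\}\) with the ternary operation \(f\) which sends \((b,x,y)\) to \(s\) and all other triples to \(1\). The variety generated by \(A\) is pointed, hence semi-abelian and arithmetical. Its subdirectly irreducible members are chains by Jónsson's lemma, so it satisfies \W{} by~\eqref{incomp} and Lemma~\ref{Wcrit}.

Put \(B=\{b,1\}\), \(X=\{x,1\}\) and \(Y=\{y,1\}\). The union of any two of these is a subalgebra on which \(f\) is constant. Hence \(B\) normalises \(X\) and \(Y\). But \(X\vee Y=\{x,y,1\}\) is not up-closed in \(X\vee Y\vee B=A\). Now apply Lemma~\ref{ACcrit}.
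\end{proof}

\section{Commutators in Heyting semilattices}\label{sec:comm}

Write \(\delta(a,b)=(a\to b)\to b\). Question~10.5 of~\cite{HSL} asks for a description of \([X,Y]\) in \(\HSLat\), and proposes the elements \(\delta(x,y)\) and \(\delta(y,x)\) as generators. By the commutation criterion of~\cite[Section~6]{HSL} they do generate it as a \emph{filter} of \(X\vee Y\); see~\cite{ELH} for the equationally linear case. To generate it as a subalgebra, as commutator words do for groups, a third variable is needed.

\begin{theorem}
Let \(X\) and \(Y\) be subobjects of a Heyting semilattice. Then \([X,Y]\) is the sub-Heyting semilattice generated by the elements
\[
\delta(x'\to y,\,x),\quad\delta(y\to x',\,\delta(y,x)),\quad\delta(y'\to x,\,y),\quad\delta(x\to y',\,\delta(x,y))
\]
with \(x,x'\in X\) and \(y,y'\in Y\). No family of binary terms has this property.
\end{theorem}
\begin{proof}
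Let \(A=X\vee Y\), and let \(D\) be the subalgebra generated by the displayed elements. We have \([X,Y]=\ua X\cap\ua Y\) in \(A\). Since \(\delta(a,b)\) lies above \(a\) and \(b\), this contains \(D\). Each element of \([X,Y]\) lies in the commutator of finitely generated subalgebras of \(X\) and \(Y\), and \(\HSLat\) is locally finite~\cite{McK}. So we may assume that \(A\) is finite, hence a distributive lattice. Let \(x_0\) and \(y_0\) be the least elements of \(X\) and \(Y\).

We use the calculus of meet-irreducible elements, as in~\cite{Kohler}. Let \(P\) be the set of these elements, and \(M(a)\) the set of minimal elements of \(P\cap\ua a\), so that \(a=\bigwedge M(a)\). For \(r\in P\), the element \(a\to r\) is \(1\) if \(a\leq r\), and is \(r\) otherwise. Hence
\begin{equation}\label{M}
M(a\to b)=\{r\in M(b)\mid a\nleq r\},\qquad M(\delta(a,b))=\{r\in M(b)\mid a\leq r\}.
\end{equation}
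Also \(M(a\wedge b)\subseteq M(a)\cup M(b)\). Therefore every \(p\in P\) lies in \(M(g)\) for some \(g\in X\cup Y\).

Put \(Q=P\cap[X,Y]\). It suffices to prove that \(Q\subseteq D\). Every \(p\in Q\) lies in \(M(d)\) for some \(d\in D\), namely \(d=\delta(y_0,x)\) if \(p\in M(x)\), and \(d=\delta(x_0,y)\) if \(p\in M(y)\). For \(p,q\in Q\), write \(p\sim q\) when \(p\) and \(q\) lie above the same elements of \(D\).

\subsubsection*{The classes}
Let \(d\in D\) and \(p\in M(d)\). We claim that the class of \(p\) is \(M(e)\) for some \(e\in D\) with \(M(e)\subseteq M(d)\). Choose \(e\in D\) with \(p\in M(e)\subseteq M(d)\) and \(M(e)\) minimal. By~\eqref{M}, all elements of \(M(e)\) are equivalent to \(p\). Conversely, let \(q\sim p\). Then \(q\) lies above \(e\), hence above some \(q_1\in M(e)\), and \(q_1\sim q\). Choose \(d'\in D\) with \(q\in M(d')\). Then \(d'\leq q_1\leq q\), so \(q=q_1\). This proves the claim. In particular the classes are antichains, and an element whose class is a singleton belongs to \(D\).

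\subsubsection*{Equivalent elements lie above the same elements of \(X\cup Y\cup(P\setminus Q)\)}
Let \(p\sim q\), say with \(p\in M(x)\). Then \(p,q\in M(t)\subseteq M(x)\), where \(t=\delta(y_0,x)\). For \(r\in M(t)\), formula~\eqref{M} gives
\begin{align*}
x'\to y\leq r&\iff\delta(x'\to y,x)\leq r,\\
y_0\to x'\leq r&\iff\delta(y_0\to x',t)\leq r,\\
x'\leq r&\iff\delta(y_0,\delta(x',x))\leq r.
\end{align*}
The three terms on the right belong to \(D\). So \(p\) and \(q\) lie above the same elements of the forms \(x'\to y\), \(y_0\to x'\) and \(x'\). These include all of \(X\cup Y\). They also include every \(r\in P\setminus Q\). Indeed, if \(x_0\nleq r\), then \(r=x_0\to r\). The endomorphism \(x_0\to(-)\) of \(A\) sends \(X\) to \(\one\), so \(r=x_0\to y\) for some \(y\in Y\). The case \(y_0\nleq r\) is symmetric.

\subsubsection*{All classes are singletons}
Otherwise, take \(p\in Q\) minimal such that \(p\sim q\) for some \(q\neq p\). Let \(r\in Q\). If \(r<p\), then \(r\in D\), so \(r<q\). If \(r<q\), write the class of \(r\) as \(M(e)\) with \(e\in D\). Then \(e\leq p\), so \(r_1\leq p\) for some \(r_1\sim r\). As classes are antichains, \(r_1\neq p\). The minimality of \(p\) gives \(r=r_1<p\).

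Thus the same elements of \(P\) lie strictly below \(p\) and strictly below \(q\). By~\eqref{M}, \(a\to b\leq p\) holds exactly when some \(r\leq p\) in \(P\) satisfies \(b\leq r\) and \(a\nleq r\). It follows that
\[
\{a\in A\mid a\leq p\iff a\leq q\}
\]
is a subalgebra. It contains \(X\cup Y\), so it is \(A\), and therefore \(p=q\). This contradiction proves that \(D=[X,Y]\).

\subsubsection*{Binary terms do not suffice}
Take \(P=R=\two\) in Example~\ref{notAC}. Its three subhoops are of the form \(\{x,1\}\), \(\{y,1\}\) and \(B=\{b,1\}\), with \(b<y<x\). Put \(T=\{y,x,1\}\). Then \([T,B]\) is the filter \(\ua y\) of \(T\vee B\), which we saw is larger than \(T\). On the other hand, \(\ua y\) meets \(\gen{x,b}=\{b,x,1\}\) in \(\{x,1\}\), and meets \(\gen{y,b}\) in \(\{y,1\}\). So every element of \([T,B]\) which is a binary term in elements of \(T\cup B\) lies in the proper subalgebra \(T\).
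\end{proof}

\section{Normality of higher Higgins commutators}\label{sec:nh}

The condition \(\NH^n\) of~\cite{HSL} asks that \([K_1,\dots,K_n]\) be normal whenever all \(K_i\) are. Question~10.4 there asks how these conditions are related. In general they are not related at all.

\begin{theorem}
For every set \(N\) of integers greater than \(1\), there is a semi-abelian category which satisfies \(\NH^n\) exactly for \(n\in N\).
\end{theorem}
\begin{proof}
For each \(m\geq2\) we construct a variety \(\mathcal A_m\) which satisfies \(\NH^n\) exactly for \(n\neq m\). The product category \(\prod_{m\notin N}\mathcal A_m\) is then as required.

Each \(\mathcal A_m\) consists of vector spaces, over a fixed field, with multilinear operations. In such a variety, \([K_1,\dots,K_n]\) is spanned by the values of the monomials in which each argument is assigned to, and taken from, some \(K_i\), and every index \(i\) is used. To see this, let \(\varepsilon_i\) be the endomorphism of \(K_1+\dots+K_n\) which kills \(K_i\) and fixes the other summands. The cosmash product is the image of the linear map \(\prod_i(1-\varepsilon_i)\), which fixes these monomials and kills all others.

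Let \(\mathcal A_2\) consist of the non-associative algebras in which all products of four elements vanish. For \(n\geq3\), an \(n\)-ary commutator annihilates the whole algebra, so it is an ideal. Consider the algebra with basis \(e_0,\dots,e_4\) whose only non-zero products of basis elements are \(e_1e_2=e_3\) and \(e_3e_0=e_4\). The ideals generated by \(e_1\) and by \(e_2\) have as commutator the span of \(e_3\), which is not an ideal.

For \(m\geq3\), the variety \(\mathcal A_m\) has a \(p\)-ary operation \(f_p\) for \(2\leq p\leq m-1\), and a \(q\)-ary operation \(g_q\) for \(3\leq q\leq m\). We require that the composites
\[
f_p(g_q(x_0,\dots,x_{q-1}),x_q,\dots,x_m),\qquad p+q=m+2,
\]
all equal one and the same symmetric operation \(\omega(x_0,\dots,x_m)\). Every other substitution of a basic operation into a basic operation is required to vanish.

Let \(n\neq m\), and let \(K_1,\dots,K_n\) be ideals. Apply a basic operation to a spanning monomial of \([K_1,\dots,K_n]\) and arbitrary further arguments. The result is zero unless the monomial is a single \(g_q\). In that case \(n\leq q\leq m\), so \(n\leq m-1\). A non-zero result then has the form
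\[
\omega(k_1,\vec a,k_2,\dots,k_n)=f_n(g_{m+2-n}(k_1,\vec a),k_2,\dots,k_n)
\]
with \(k_i\in K_i\). Since \(g_{m+2-n}(k_1,\vec a)\in K_1\), this lies in \([K_1,\dots,K_n]\). So \(\NH^n\) holds.

To refute \(\NH^m\), put \(J=\{0,\dots,m\}\), and take a basis element \(e_H\) for each \(H\subseteq J\) with \(|H|=1\) or \(|H|\geq3\). Write \(e_i\) for \(e_{\{i\}}\). Define
\begin{align*}
g_q(e_{i_1},\dots,e_{i_q})&=e_{\{i_1,\dots,i_q\}}&&\text{if the indices are distinct,}\\
f_p(e_H,e_{i_2},\dots,e_{i_p})&=e_J&&\text{if \(H,\{i_2\},\dots,\{i_p\}\) partition \(J\),}
\end{align*}
and let all other values on basis elements be zero. This algebra lies in \(\mathcal A_m\): the operation \(\omega\) sends the permutations of \((e_0,\dots,e_m)\) to \(e_J\), and all other tuples of basis elements to zero. For \(1\leq i\leq m\), the \(e_H\) with \(i\in H\) span an ideal \(K_i\). The only non-zero monomials with at least \(m\) arguments are \(g_m\) and \(\omega\), and \(\omega\) vanishes on the sum of the \(K_i\). So \([K_1,\dots,K_m]\) is spanned by \(e=e_{\{1,\dots,m\}}\). It is not an ideal, since \(f_2(e,e_0)=e_J\).
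\end{proof}

The last part of Question~10.3 asks whether \AC{} implies \(\NH^n\). A positive answer already follows from~\cite{SVdL}, where Simeu and Van der Linden show that under \AC{} every higher commutator of normal subobjects is a join of iterated binary ones. Algebraic coherence implies \SH{} and \NH{}~\cite{acc}, and these two conditions turn out to be enough.

\begin{proposition}
Assume \SH{} and \NH. For normal subobjects \(K_1,\dots,K_n\) of \(A\), the commutator \([K_1,\dots,K_n]\) is the join of the iterated binary commutators in which each \(K_i\) occurs once. In particular, \(\NH^n\) holds for all \(n\).
\end{proposition}
\begin{proof}
We use the rules for commutators and the join decomposition formula of~\cite[Propositions~2.21 and~2.22]{HVdL}. They show that the join in question lies in \([K_1,\dots,K_n]\). By~\cite[Proposition~6.1]{CGVdL}, the hypotheses give \([U,V,P]\subseteq[U,V]\) for normal subobjects \(U\), \(V\) of any object \(P\).

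Let \(P=K_1+\dots+K_n\), and let \(N_i\) be the kernel of the idempotent \(\varepsilon_i\) which kills \(K_i\). Call a normal subobject of \(P\) \emph{stable} if every \(\varepsilon_i\) maps it into itself. The \(N_i\) are stable, and so are joins and binary commutators of stable subobjects. We claim that for stable \(U\), \(V\) and \(j\neq i\),
\begin{align*}
(U\vee V)\cap N_i&\subseteq(U\cap N_i)\vee(V\cap N_i),\\
[U,V]\cap N_i&\subseteq[U\cap N_i,V]\vee[U,V\cap N_i],\\
N_j\cap N_i&\subseteq[N_j,N_i].
\end{align*}
Each right-hand side \(R\) is normal and lies in \(N_i\). By~\eqref{split}, it suffices to show that \(U\vee V\), \([U,V]\) and \(N_j\), respectively, lie in \(R\vee\varepsilon_iP\).

The first follows from \(U=(U\cap N_i)\vee\varepsilon_iU\) and the same formula for \(V\). For the second, expanding one argument at a time gives
\[
[U,V]\subseteq[U\cap N_i,V]\vee[\varepsilon_iU,V]\subseteq R\vee[\varepsilon_iU,\varepsilon_iV].
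\]
For the third, \(K_j\subseteq\varepsilon_iP\) gives \(N_j=K_j\vee[K_j,N_i\vee\varepsilon_iP]\subseteq[N_j,N_i]\vee\varepsilon_iP\).

By induction on \(k\), the three inclusions show that \(N_1\cap\dots\cap N_k\) lies in the join of the iterated binary commutators in which each of \(N_1,\dots,N_k\) occurs once. Take \(k=n\) and form direct images along \(P\to A\). This sends the intersection to \([K_1,\dots,K_n]\) and \(N_i\) to \(K_i\), and it preserves joins and commutators.
\end{proof}

\section{Open questions}\label{sec:open}

\subsection{}
Which of the action accessible varieties of Section~\ref{sec:aa} are action representable?

\subsection{}
Our proofs use commutativity of the product through Theorem~\ref{BFthm} and through the description of normal subobjects as filters. We do not know whether \SSH{} holds for pseudo-hoops, the non-commutative analogue of hoops.

\end{document}
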